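\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Rm}{\mathbb R}
\newcommand{\Tm}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\bj}{\mathbf j}
\newcommand{\m}{\mathfrak m}
\newcommand{\mM}{\mathcal M}
\newcommand{\mW}{\mathcal W}
\newcommand{\mR}{\mathcal R}

\title{Non-convergence to SPDEs in dimensions four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dimensions $d\le3$, the heat equation with a suitably renormalized, highly oscillatory random potential converges to a stochastic partial differential equation with multiplicative spatial white noise. We prove that no such limit exists when $d\ge4$. The potential may be an arbitrary local function of independent random variables. Its size, its law and its counterterms are unrestricted, and we only assume that the total mass of the solution does not blow up. Every limit of the solutions is then independent of the noise. In particular, if the potentials are local functions of a fixed white noise and the solutions converge in probability, then the limit is deterministic.

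For stationary, positively associated potentials, which include all i.i.d.\ potentials, we also show that every limit in distribution is deterministic when $d\ge6$. The same holds for $d=4,5$ if the solutions remain bounded in $L^4$. The proofs use neither an expansion nor a small coupling constant.
\end{abstract}

\paragraph{keywords:} Random potential, parabolic Anderson model, singular stochastic partial differential equations, triviality, critical dimension.

\paragraph{AMS:} 35R60, 60H15, 60H25, 35B27.

\section{Introduction}

The equation studied in this paper is
\begin{equation}\label{eq:heat}
 \frac{\partial u_\eps}{\partial t}-\Delta u_\eps-q_\eps(x)u_\eps=0,\qquad u_\eps(0,x)=u_0(x),
\end{equation}
on the torus $\Tm^d=\Rm^d/\mathbb Z^d$, with $u_0$ bounded. We write $H_\eps=-\Delta-q_\eps$, so that $u_\eps(t)=e^{-tH_\eps}u_0$.

The potential is assumed to be \emph{local}, in the following sense. Let $\Lambda_\eps=(h\mathbb Z/\mathbb Z)^d$ be a grid of mesh $h\le\eps$. Let $(\omega_j)_{j\in\Lambda_\eps}$ be independent random variables with values in standard Borel spaces. Then $q_\eps(x)$ is a measurable function of $x$ and of the $\omega_j$ with $|j-x|\le\eps$, almost surely bounded in $x$. This function and the laws of the $\omega_j$ may depend on $\eps$ in any way, and counterterms are regarded as part of $q_\eps$. For instance, $\omega_j$ may be the restriction of a white noise $\dot W$ to the cell $j+[0,h)^d$. Then $q_\eps(x)$ may be any function of the noise in a ball of vanishing radius around $x$.

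When $d\le3$, one may take $q_\eps=\rho_\eps*\dot W-c_\eps$, with a mollifier $\rho_\eps$ and suitable constants $c_\eps$. Then $u_\eps$ converges in probability to a random limit, the solution of the stochastic partial differential equation (SPDE)
\begin{equation}\label{eq:SPDE}
 \frac{\partial u}{\partial t}-\Delta u-u\,\dot W=0 .
\end{equation}
Our aim is to prove that for $d\ge4$ no local potential whatsoever produces a random limit that is driven by the noise. The only hypothesis is that, for some $T>0$,
\begin{equation}\label{eq:mass}
 \text{the random variables } M_\eps=\int_{\Tm^d}e^{-TH_\eps}1\,dx \text{ are tight as }\eps\to0.
\end{equation}
This holds as soon as $u_\eps(T)$ converges in law, in the sense of distributions, for one initial condition that is bounded below by a positive constant. We do not assume that $H_\eps$ is bounded below uniformly in $\eps$.

Section \ref{sec:wron} contains deterministic estimates on the effect of a local change of potential. In section \ref{sec:indep}, we prove that for $d\ge4$ the solution is asymptotically independent of the noise; see Theorem \ref{thm:indep}. Limits in probability are therefore deterministic; see Corollary \ref{cor:prob}. Both statements extend to $\Rm^d$. Section \ref{sec:det} deals with limits in distribution for positively associated potentials; see Theorem \ref{thm:det}.

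\medskip

The question of the dimensions in which \eqref{eq:SPDE} describes an equation with oscillatory coefficients is the subject of Bal's papers \cite{B1,B2}. They treat Gaussian potentials and elliptic operators of order $\m$. A Stratonovich SPDE is obtained for $d<\m$, and a homogenized equation is obtained for $d\ge\m$, with a prescribed amplitude and for short times. See \cite{PP,GB} for related results when $\m=2$. Renormalization later extended the range of \eqref{eq:SPDE} to $d=2,3$ \cite{H,GIP,AC,HL,L}.

Dimension four is critical for power counting. There, the most precise results concern the potential $\lambda|\log\eps|^{-1/2}\rho_\eps*\dot W-c_\eps$. The Green's function has small Gaussian fluctuations about the free one. This was shown order by order by Gabriel and Rosati \cite{GR}, and for small $\lambda$ by Deng and Shen \cite{DS}.

Each of these works analyzes one family of potentials. To our knowledge, no earlier result excludes that another amplitude, a non-Gaussian law or a nonlinear counterterm could give a meaning to \eqref{eq:SPDE} for $d\ge4$. Power counting alone does not settle such questions. Equations that fall outside the usual theories can have limits driven by a new white noise \cite{GH}. Our results show that $d\le3$ is the exact range of the stochastic model. They are analogous to the triviality theorems for $\varphi^4_d$ \cite{A,F,ADC}; see \cite{HRW} for triviality of an SPDE in the absence of renormalization. Independence of the underlying noise is known for the critical two-dimensional stochastic heat flow \cite{CD,GT}, by different methods.

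The proofs draw on several older ideas. Energy estimates for the quotient of two solutions appear in \cite{BCN}. Lemma \ref{lem:corr} is a bounded, deterministic version of the sublinearity of correctors \cite{KV}. Couplings that change a sparse set of coordinates are used in \cite{M,C}. Size-biasing along a path is a standard tool for directed polymers \cite{Bi}.

Three matters are left open. We treat only the Laplacian, since positivity is used throughout. We do not allow a divergent rescaling of time or of the solution. Finally, outside the hypotheses of Theorem \ref{thm:det}, we do not exclude a limit in distribution that is random but independent of the noise, as a black noise would be \cite{T}.

\section{Wronskians and correctors}\label{sec:wron}

In this section $q$ is a bounded deterministic potential, $H=-\Delta-q$ and $M=\langle1,e^{-TH}1\rangle$. Brackets and norms are those of $L^2(\Tm^d)$. We write $a\lesssim b$ when $a\le Cb$, with $C$ independent of the potential and of all length scales.

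Let $|f|,|g|\le1$. The semigroup preserves positivity, so that for $0\le t\le T$ we have $\langle f,e^{-tH}f\rangle\le\langle1,e^{-tH}1\rangle\le1+M$. The spectral theorem gives
\begin{equation}\label{eq:L2}
 \|e^{-tH}f\|^2\le1+M\quad(0\le t\le\tfrac T2),\qquad
 |\langle g,e^{-zH}f\rangle|\le1+M\quad(0<\Re z<T).
\end{equation}
Under \eqref{eq:mass}, the functions $z\mapsto\langle g,e^{-zH_\eps}f\rangle$ are thus tight in the space of holomorphic functions on the strip. Such a function is determined by countably many of the averages
\begin{equation}\label{eq:F}
 F=\int\theta(t)\,\langle g,e^{-tH}f\rangle\,dt,\qquad \theta\in C_c^\infty(0,T/2),
\end{equation}
and is a Borel function of them. It therefore suffices to study these averages.

We compare $H$ with an operator $\tilde H$ that differs from it only on a compact set $S$. There are two cases:
\begin{itemize}
\item[(a)] $\tilde H=-\Delta-\tilde q$, with $\tilde q$ bounded and $\tilde q=q$ outside $S$;
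\item[(b)] $\tilde H=H_S$, the operator $H$ on $\Tm^d\setminus S$ with Dirichlet conditions. Functions are then extended by zero on $S$.
\end{itemize}
Let $\tilde F$ be given by \eqref{eq:F} with $\tilde H$ in place of $H$. The Wronskian $\bj(u,v)=u\nabla v-v\nabla u$ satisfies
\begin{equation}\label{eq:div}
 \nabla\cdot\bj(u,v)=v\,Hu-u\,\tilde Hv\qquad\text{outside }S .
\end{equation}
We apply this to the time integrals
\[
 U_r=\int_0^re^{-tH}f\,dt,\qquad V_r=\int_0^re^{-t\tilde H}g\,dt .
\]
They satisfy $HU_r=f-e^{-rH}f$ and $\tilde HV_r=g-e^{-r\tilde H}g$. In particular $U_r\in W^{2,p}\subset C^1$ for large $p$, and $U_r>0$ if $f\ge0$ is not zero. The same is true of $V_r$ in case (a).

\begin{lemma}\label{lem:comp}
Let $\chi$ be Lipschitz and equal to $1$ near $S$. Then
\begin{align*}
 F-\tilde F={}&\int\theta(t)\int\chi\,\big(g\,e^{-tH}f-f\,e^{-t\tilde H}g\big)\,dx\,dt\\
 &-\int_0^\infty\!\!\int_0^\infty\theta''(r+r')\int\nabla\chi\cdot\bj(U_r,V_{r'})\,dx\,dr\,dr' .
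\end{align*}
\end{lemma}
\begin{proof}
Testing \eqref{eq:div} against $1-\chi$ gives
\[
 \int\nabla\chi\cdot\bj(U_r,V_{r'})=\int(1-\chi)\big[fV_{r'}-gU_r-(\partial_r-\partial_{r'})(U_rV_{r'})\big].
\]
Integrate against $\theta''(r+r')$. The last term disappears after an integration by parts, because $U_0=V_0=0$. Moreover $\iint\theta''(r+r')U_r\,dr\,dr'=\int\theta(t)e^{-tH}f\,dt$, and similarly for $V$. The claim follows from the symmetry of $e^{-t\tilde H}$.
\end{proof}

\paragraph{The phase of two solutions.}
Let $u$ and $v$ be in the domains of $H$ and $\tilde H$. Suppose that $u>0$, that $v\ge0$, and that $u,v,Hu,\tilde Hv$ are bounded. Write
\[
 u=\rho\cos\Theta,\qquad v=\rho\sin\Theta,\qquad\text{so that}\qquad \bj=\bj(u,v)=\rho^2\nabla\Theta .
\]
Positivity confines $\Theta$ to $[0,\pi/2]$. This yields an energy estimate in which the potential does not appear.

\begin{lemma}\label{lem:phase}
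Let $\zeta$ be Lipschitz. In case (a), assume that it is supported outside $S$. Then
\begin{equation}\label{eq:cacc}
 \int\zeta^2\frac{|\bj|^2}{\rho^2}\lesssim\int|\nabla\zeta|^2v^2+\int\zeta^2v\,\big(|Hu|+|\tilde Hv|\big).
\end{equation}
\end{lemma}
\begin{proof}
In both cases $\zeta^2\Theta\in H^1_0(\Tm^d\setminus S)$. Testing \eqref{eq:div} against this function gives
\[
 \int\zeta^2\frac{|\bj|^2}{\rho^2}=-2\int\zeta\Theta\,\nabla\zeta\cdot\bj-\int\zeta^2\Theta\,(vHu-u\tilde Hv).
\]
We conclude with $\rho\Theta\le\frac\pi2v$ and Young's inequality.
\end{proof}

Thus the flux through a shell of size $\ell$ is at most $\ell^{-2}$ times a local $L^2$ mass. This would be enough for $d\ge5$. To reach $d=4$ we need to gain a small factor, and we obtain it from correctors.

\paragraph{Bounded correctors.}
For a positive $u\in C^1(\Tm^d)$, for $s>0$ and for $1\le a\le d$, set
\[
 E_a(s)=\min\Big\{\int u^2|e_a+\nabla\phi|^2\ :\ \phi\in H^1(\Tm^d),\ |\phi|\le s\Big\}.
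\]
This function of $s$ is convex, nonincreasing and at most $\|u\|^2$. Let $\phi_a$ be a minimizer. The field $X_a=e_a+\nabla\phi_a$ is unique and depends continuously on $u$. Put $\nu_a=\nabla\cdot(u^2X_a)$.

\begin{lemma}\label{lem:corr}
Each $\nu_a$ is a finite measure. The measures $\nu^s[u]=\sum_a|\nu_a|$ satisfy
\begin{equation}\label{eq:square}
 \sum_{s\ \mathrm{dyadic}}s\,\nu^s[u](\Tm^d)\le d\,\|u\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi\in H^1$ with $|\psi|\le1$, and let $\tau>0$. The competitor $\phi_a+\tau\psi$ and the convexity of $E_a$ give
\[
 2\tau\int u^2X_a\cdot\nabla\psi+O(\tau^2)\ \ge\ E_a(s+\tau)-E_a(s)\ \ge\ -\frac{2\tau}s\big(E_a(s/2)-E_a(s)\big).
\]
Letting $\tau\to0$ and using $\pm\psi$, we find $s|\nu_a|(\Tm^d)\le E_a(s/2)-E_a(s)$. The sum over dyadic $s$ telescopes.
\end{proof}

Let $B$ be a cube of side $\ell\le1/16$, and let $nB$ be the open concentric cube of side $n\ell$. Fix a smooth function $\chi_B$ with values in $[0,1]$, equal to $1$ on $5B$ and supported in $7B$, with $|\nabla^k\chi_B|\lesssim\ell^{-k}$ for $k\le3$.

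\begin{lemma}\label{lem:flux}
For each $\sigma\in(0,\frac14)$ there is a constant $C_\sigma$ with the following property. Let $\delta\in(0,1)$, take the correctors with $s=\delta\ell$, and define the measure
\[
 m[u]=\big(\sqrt\sigma+C_\sigma\delta\big)\Big(u^2+u^2\sum_a|X_a|^2+|Hu|^2\Big)dx+C_\sigma\,\ell\,\nu^{s}[u].
\]
Define $\tilde m[v]$ in the same way with $\tilde H$. In case (a), if $u,v>0$ and $S\cap9B\subset\overline{3B}$, then
\begin{equation}\label{eq:flux}
 \Big|\int\nabla\chi_B\cdot\bj(u,v)\Big|\lesssim\ell^{-2}\sqrt{m[u](9B)\ \tilde m[v](9B)} .
\end{equation}
\end{lemma}
\begin{proof}
Replacing $(u,v)$ by $(\lambda u,v/\lambda)$ does not change $\bj$, and it multiplies the two measures by $\lambda^{\pm2}$. It is thus enough to prove the bound $\ell^{-2}(m[u](9B)+\tilde m[v](9B))$.

Write $\chi=\chi_B$, $\chi_a=\partial_a\chi$ and $\chi_{ab}=\partial_a\partial_b\chi$. Denote the correctors of $v$ by $\tilde\phi_a$ and $\tilde X_a$, and set
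\[
 \mM=\int_{9B}\Big(\rho^2+\sum_a\big(u^2|X_a|^2+v^2|\tilde X_a|^2\big)+|Hu|^2+|\tilde Hv|^2\Big).
\]
Choose $0\le\zeta\le1$ equal to $1$ on $7B\setminus5B$ and supported in $9B\setminus\overline{3B}$, with $|\nabla\zeta|\lesssim\ell^{-1}$. By \eqref{eq:div} and \eqref{eq:cacc},
\begin{equation}\label{eq:three}
 \int\zeta|\nabla\cdot\bj|\lesssim\mM,\qquad\int\zeta^2\frac{|\bj|^2}{\rho^2}\lesssim\ell^{-2}\mM,\qquad\int\zeta|\bj|\lesssim\ell^{-1}\mM .
\end{equation}

We first remove the region where $u/v$ is very large or very small. Testing \eqref{eq:div} against $\zeta^2\min(\Theta,\sigma)$ and using \eqref{eq:three} gives
\[
 \int_{\{\Theta<\sigma\}}\zeta^2\frac{|\bj|^2}{\rho^2}\lesssim\sigma\ell^{-2}\mM .
\]
The same bound holds on $\{\Theta>\frac\pi2-\sigma\}$. Let $\varpi$ be smooth with values in $[0,1]$, equal to $1$ on $[\sigma,\frac\pi2-\sigma]$ and compactly supported in $(0,\frac\pi2)$. Then
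\begin{equation}\label{eq:ends}
 \int(1-\varpi(\Theta))\,|\nabla\chi|\,|\bj|\lesssim\sqrt\sigma\,\ell^{-2}\mM .
\end{equation}

Next set $p=\varpi\tan$ and $\tilde p=\varpi\cot$. These functions satisfy
\[
 u^2p(\Theta)=v^2\tilde p(\Theta)=uv\,\varpi(\Theta),\qquad u^2\nabla p(\Theta)=k(\Theta)\bj,\qquad v^2\nabla\tilde p(\Theta)=\tilde k(\Theta)\bj,
\]
where $k=\varpi'\sin\cos+\varpi$ and $\tilde k=\varpi'\sin\cos-\varpi$. Introduce
\[
 y_a=\chi_a+\sum_b\chi_{ab}\tilde\phi_b,\qquad\text{so that}\qquad\nabla y_a=\sum_b\big(\chi_{ab}\tilde X_b+\tilde\phi_b\nabla\chi_{ab}\big).
\]
In the rest of the proof, $O_\sigma$ allows constants that depend on $\sigma$. The function $p(\Theta)y_a$ belongs to $H^1$, is compactly supported in $9B$ and is $O_\sigma(\ell^{-1})$. By mollification, $\sum_a\int u^2X_a\cdot\nabla(p(\Theta)y_a)=O_\sigma(\ell^{-1}\nu^s[u](9B))$. On the other hand, this sum equals
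\[
 \sum_{a,b}\int uv\,\varpi\,\chi_{ab}\,X_a\cdot\tilde X_b+\sum_{a,b}\int u^2p\,\tilde\phi_b\,X_a\cdot\nabla\chi_{ab}+\sum_a\int y_a\,k\,X_a\cdot\bj .
\]
The second term is $O_\sigma(\delta\ell^{-2}\mM)$, because $|\tilde\phi_b|\le\delta\ell$.

In the third term we may replace $y_a$ by $\chi_a$, with an error of the same size. Indeed $|y_a-\chi_a|\lesssim\delta\ell^{-1}\zeta$, and $\rho=O_\sigma(u)$ where $k(\Theta)\ne0$, so that \eqref{eq:three} and the Cauchy--Schwarz inequality apply. What remains is
\[
 \sum_a\int\chi_ak\,X_a\cdot\bj=\int k\,\nabla\chi\cdot\bj-\sum_a\int\phi_a\,\nabla\cdot(\chi_ak\,\bj).
\]
By \eqref{eq:three}, the function
\[
 \nabla\cdot(\chi_ak\,\bj)=k\,\nabla\chi_a\cdot\bj+\chi_ak'\,|\bj|^2/\rho^2+\chi_ak\,\nabla\cdot\bj
\]
has $L^1$ norm $O_\sigma(\ell^{-3}\mM)$. Since $|\phi_a|\le\delta\ell$, we have proved that
\[
 \int k\,\nabla\chi\cdot\bj+\sum_{a,b}\int uv\,\varpi\,\chi_{ab}\,X_a\cdot\tilde X_b=O_\sigma\big(\delta\ell^{-2}\mM+\ell^{-1}\nu^s[u](9B)\big).
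\]

The same computation for $v$ and $\tilde p$ gives this relation with $\tilde k$ in place of $k$, with $X$ and $\tilde X$ exchanged, and with $\nu^s[v]$ on the right. The two double sums coincide because $\chi_{ab}=\chi_{ba}$. Subtracting, and using $k-\tilde k=2\varpi$, we obtain the required bound for $\int\varpi(\Theta)\nabla\chi\cdot\bj$. Together with \eqref{eq:ends}, this proves the lemma.
\end{proof}

\section{Independence of the noise}\label{sec:indep}

We call \emph{noise} any random distribution of the form
\begin{equation}\label{eq:noise}
 \xi_\eps(\varphi)=\sum_{j\in\Lambda_\eps}\varphi(j)\,\xi_{\eps,j},\qquad\E\,\xi_{\eps,j}=0,\qquad\E\,\xi_{\eps,j}^2\lesssim h^d,
\end{equation}
where $\xi_{\eps,j}$ is a real function of $\omega_j$. This covers approximations of Gaussian and of Poisson white noise. The $\xi_{\eps,j}$ need not be linear in the potential, so a new white noise created by a nonlinear functional of the cells is covered as well.

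\begin{theorem}\label{thm:indep}
Let $d\ge4$, let $q_\eps$ be local, and assume \eqref{eq:mass}. Let $\xi_\eps$ be a noise and $\varphi$ a continuous function. Consider finitely many times $t_i\in(0,T)$ and bounded functions $f_i,g_i$. Then, in every joint limit in distribution, the vector $(\langle g_i,e^{-t_iH_\eps}f_i\rangle)_i$ is independent of $\xi_\eps(\varphi)$.
\end{theorem}

\begin{proof}
Let $\mathbf F$ be a finite vector of averages \eqref{eq:F}, and let $\Phi$ be bounded and Lipschitz. It suffices to show that
\begin{equation}\label{eq:goal}
 \E\big\{e^{i\xi_\eps(\varphi)}\Phi(\mathbf F)\big\}-\E\big\{e^{i\xi_\eps(\varphi)}\big\}\,\E\{\Phi(\mathbf F)\}\to0 .
\end{equation}
By linearity, we may assume that the data $f,g$ belong to a finite set $\mathcal D$ of functions with values in $[\frac12,1]$. Write $U^f_r=\int_0^re^{-tH_\eps}f\,dt$. By \eqref{eq:L2}, $\|U_r^f\|^2+\|H_\eps U_r^f\|^2\lesssim1+M_\eps$ for $r\le T/2$.

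\emph{Choice of a scale.} Set
\[
 D(s)=\frac1{1+M_\eps}\sum_{f\in\mathcal D}\int_0^{T/2}s\,\nu^s[U_r^f](\Tm^d)\,dr .
\]
By \eqref{eq:square}, the sum of $D(s)$ over dyadic $s$ is bounded by a deterministic constant. Let $N\to\infty$ be the number of dyadic numbers in $[\eps,\sqrt\eps]$, and let $\delta$ be dyadic and comparable to $N^{-1/2}$. There is then a deterministic dyadic $\ell\in[\eps,\sqrt\eps]$ such that $\E D(\delta\ell)\lesssim1/N$.

Let $\sigma\to0$ so slowly that $C_\sigma N^{-1/2}\to0$. With these parameters, define the random measure
\[
 \m=\sum_{f\in\mathcal D}\int_0^{T/2}m[U_r^f]\,dr .
\]
Since $\int u^2|X_a|^2\le\|u\|^2$, we have
\begin{equation}\label{eq:small}
 \m(\Tm^d)\lesssim(1+M_\eps)\big(\sqrt\sigma+C_\sigma\delta+C_\sigma\delta^{-1}D(\delta\ell)\big)\to0\quad\text{in probability.}
\end{equation}

\emph{Changing the law of the environment.} Partition $\Tm^d$ into half-open dyadic cubes $B$ of side $\ell$, and put $\omega_B=(\omega_j)_{j\in B}$. Let $z_B$ be real functions of $\omega_B$ such that
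\begin{equation}\label{eq:zB}
 \E z_B=0,\qquad|z_B|\le\tfrac12,\qquad\E z_B^2\lesssim\ell^d .
\end{equation}
We claim that
\begin{equation}\label{eq:tilt}
 \E\Big\{\prod_B(1+z_B)\,\Phi(\mathbf F)\Big\}-\E\{\Phi(\mathbf F)\}\to0 .
\end{equation}

Divide the cubes into $16^d$ classes, in such a way that the cubes $9B$ are disjoint within each class. Let $\P_k$ be the product measure whose density with respect to $\P$ is the product of the $1+z_B$ over the first $k$ classes. These densities are bounded in $L^2(\P)$ by \eqref{eq:zB}. Hence \eqref{eq:mass} and \eqref{eq:small} hold under every $\P_k$. It is enough to couple $\omega\sim\P_{k-1}$ and $\tilde\omega\sim\P_k$ so that $\mathbf F(\omega)-\mathbf F(\tilde\omega)\to0$ in probability.

For $B$ in the $k$th class, let $z_B^\pm$ be the positive and negative parts of $z_B$, and set
\[
 p_B^\pm=z_B^\pm+\ell^{d/2},\qquad\pi_B=\E p_B^+=\E p_B^- .
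\]
Then $\ell^{d/2}\le\pi_B\le(\E(p_B^\pm)^2)^{1/2}\lesssim\ell^{d/2}$. Independently for each such $B$, mark it with probability $p_B^-(\omega_B)$. If $B$ is marked, draw $\tilde\omega_B$ afresh with density $p_B^+/\pi_B$ with respect to its law under $\P$. All other coordinates are left unchanged. The density of $\tilde\omega_B$ is $1-p_B^-+p_B^+=1+z_B$, so that $\tilde\omega\sim\P_k$.

Since $\eps\le\ell$, the two potentials agree outside the union of the marked cubes $\overline{3B}$. Apply Lemma \ref{lem:comp} with $\chi=\sum_{B\text{ marked}}\chi_B$. The volume of the support of $\chi$ has mean $O(\ell^{d/2})$. By \eqref{eq:L2}, the first term in Lemma \ref{lem:comp} therefore tends to zero in probability. By Lemma \ref{lem:flux} and the Cauchy--Schwarz inequality in $r$ and $r'$, the second term is bounded by a constant times
\begin{equation}\label{eq:sum}
 \ell^{-2}\sum_{B\text{ marked}}\sqrt{\m(\omega)(9B)\ \m(\tilde\omega)(9B)} .
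\end{equation}

Fix $\kappa>0$ and let $Y_B=\m(9B)\,1_{\{\m(\Tm^d)\le\kappa\}}$. By \eqref{eq:small}, we may replace $\m(9B)$ by $Y_B$ in \eqref{eq:sum}, outside an event of vanishing probability. Define
\[
 a_B(y)^2=\E_{k-1}\{Y_B\mid\omega_B=y\},\qquad\tilde a_B(y)^2=\E_k\{Y_B\mid\omega_B=y\}.
\]
Given that $B$ is marked, $\omega_B$ and $\tilde\omega_B$ are independent, with densities $p_B^-/\pi_B$ and $p_B^+/\pi_B$. The remaining coordinates keep their unconditional joint law. We apply the Cauchy--Schwarz inequality first in the remaining coordinates, and then in $\omega_B$ and in $\tilde\omega_B$. This gives
\begin{align*}
 \E\Big\{1_{\{B\text{ marked}\}}\sqrt{Y_B(\omega)Y_B(\tilde\omega)}\Big\}
 &\le\frac1{\pi_B}\,\E\{p_B^-a_B\}\,\E\{p_B^+\tilde a_B\}\\
 &\lesssim\ell^{d/2}\,(\E_{k-1}Y_B)^{1/2}(\E_kY_B)^{1/2}.
\end{align*}
In the last step we used $1+z_B\ge\frac12$ to get $\E\tilde a_B^2\le2\E_kY_B$.

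The cubes $9B$ are disjoint, so $\sum_BY_B\le\kappa$. The modified sum \eqref{eq:sum} therefore has mean $O(\ell^{\frac d2-2}\kappa)$, which is $O(\kappa)$ because $d\ge4$. Since $\kappa$ is arbitrary, \eqref{eq:tilt} follows.

\emph{Conclusion.} Let $g_B=\exp(i\sum_{j\in B}\varphi(j)\xi_{\eps,j})$. By \eqref{eq:noise}, both $|1-\E g_B|$ and $\E|1-g_B|^2$ are $O(\ell^d)$. For small $\eps$, the variables $Z_B=g_B/\E g_B-1$ are thus centered, with $|Z_B|\le3$ and $\E|Z_B|^2\lesssim\ell^d$. For $w\in\mathbb C^2$, put
\[
 \Delta_\eps(w)=\E\Big\{\prod_B\big(1+w_1\Re Z_B+w_2\Im Z_B\big)\,\Phi(\mathbf F)\Big\}-\E\{\Phi(\mathbf F)\}.
\]
These are entire functions, bounded by $Ce^{C|w|^2}$ uniformly in $\eps$. By \eqref{eq:tilt}, they tend to zero for real $w$ with $|w_1|,|w_2|\le\frac1{12}$. By Montel's theorem they tend to zero everywhere. The left side of \eqref{eq:goal} equals $\Delta_\eps(1,i)\prod_B\E g_B$, and the theorem is proved.
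\end{proof}

\begin{corollary}\label{cor:prob}
Let $d\ge4$ and let $\dot W$ be a white noise on $\Tm^d$. Let $q_\eps$ be a bounded potential such that $q_\eps(x)$ is a measurable function of $x$ and of the restriction of $\dot W$ to the ball of center $x$ and radius $\eps/2$. Assume \eqref{eq:mass}. If $\langle g,u_\eps(t)\rangle$ converges in probability, for some $t\in(0,T)$ and bounded $g$ and $u_0$, then its limit is deterministic.
\end{corollary}
\begin{proof}
Take $h\le\eps/(2\sqrt d)$. Let $\omega_j$ be the restriction of $\dot W$ to the cell $j+[0,h)^d$, and let $\xi_{\eps,j}$ be its integral over that cell. Then $\xi_\eps(\varphi)\to\dot W(\varphi)$ in $L^2$. By Theorem \ref{thm:indep}, the limit $X$ is independent of each $\dot W(\varphi)$. But $X$ is measurable with respect to $\dot W$, and the variables $e^{i\dot W(\varphi)}$ span a dense subspace of $L^2(\sigma(\dot W))$. Hence $X$ is constant.
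\end{proof}

The corollary applies in particular to $q_\eps=a_\eps\,\rho_\eps*\dot W-c_\eps$, for every choice of $a_\eps$ and $c_\eps$. It is false for $d\le3$, by the results recalled in the introduction.

\paragraph{The whole space.}
Theorem \ref{thm:indep} and Corollary \ref{cor:prob} remain true on $\Rm^d$, the setting of \cite{B1}, for compactly supported $f_i,g_i,\varphi$. Here $q_\eps$ is locally bounded and $e^{-tH_\eps}$ is defined by the Feynman--Kac formula. Hypothesis \eqref{eq:mass} is replaced by the tightness of $\langle1_D,e^{-TH_\eps}1_D\rangle$ for every cube $D$.

To see this, let $H^R_\eps$ be the Dirichlet operator on $D_R=(-R,R)^d$. For fixed $\eps$, its semigroup is the limit, as $n\to\infty$, of the semigroups on a larger torus with potential $q_\eps$ in $D_R$ and $-n$ outside. These potentials are local. Taking $n=n_\eps$ large enough and rescaling the torus, we obtain Theorem \ref{thm:indep} for $H_\eps^R$.

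Now let $0\le f\le1$ be nonzero and supported in $D_{R/2}$, and let $\theta\ge0$ and $R'>R$. Lemmas \ref{lem:comp} and \ref{lem:phase} hold on any torus, with the same constants. We use them for the approximations of $H_\eps^{R'}$, in case (b), with $S$ the complement of $D_R$. Take $\zeta=1$, and take $\chi$ vanishing on $D_{R/2}$ with $|\nabla\chi|\lesssim1/R$. This yields
\[
 0\le\int\theta(t)\,\big\langle f,(e^{-tH_\eps^{R'}}-e^{-tH_\eps^R})f\big\rangle\,dt\lesssim\frac1R\big(\|f\|^2+\langle f,e^{-TH_\eps}f\rangle\big).
\]
Let $R'\to\infty$. By positivity, the same bound controls all data dominated by $f$. The averages \eqref{eq:F} for $H_\eps$ are therefore approximated in probability by those for $H_\eps^R$, uniformly as $\eps\to0$. Thus \eqref{eq:goal} holds for $H_\eps$. The bound on the strip in \eqref{eq:L2} passes to the limit $R\to\infty$, and we conclude as before.

\section{Deterministic limits}\label{sec:det}

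We return to the torus and consider limits in distribution. We say that $q_\eps$ is \emph{stationary} if its law is invariant under translations by $\Lambda_\eps$. We say that it is \emph{associated} if
\begin{equation}\label{eq:assoc}
 \mathrm{Cov}\big(\Phi(q_\eps),\Psi(q_\eps)\,\big|\,(\omega_j)_{j\in I}\big)\ge0
\end{equation}
for every $I\subset\Lambda_\eps$ and all bounded measurable functionals $\Phi,\Psi$ that are nondecreasing and continuous for the uniform norm. Examples are given in Lemma \ref{lem:assoc} below.

\begin{theorem}\label{thm:det}
Let $d\ge4$, let $q_\eps$ be local, stationary and associated, and assume \eqref{eq:mass}. If $d=4$ or $d=5$, assume also that the norm of $e^{-tH_\eps}1$ in $L^4((0,T/2)\times\Tm^d)$ is tight. Then, for $t\in(0,T)$ and bounded $g$ and $u_0$, every limit in distribution of $\langle g,u_\eps(t)\rangle$ is deterministic.
\end{theorem}

\begin{proof}
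By linearity and polarization, it suffices to consider \eqref{eq:F} with $\theta\ge0$ and $0\le f=g\le1$. We drop the index $\eps$. The idea is to sample one path from the Feynman--Kac formula and to show that a second path does not meet it.

Let $\mW$ be the finite measure on paths $\gamma$ defined as follows. The duration $t$ has density $\theta$, the starting point is uniform, the path is Brownian with generator $\Delta$, and it carries the factor $f(\gamma_0)f(\gamma_t)$. Then
\[
 F=\int w(\gamma)\,\mW(d\gamma),\qquad w(\gamma)=\exp\int_0^tq(\gamma_s)\,ds .
\]
For a compact set $S$, the average $F_S$ associated with $H_S$ is the contribution of the paths that avoid $S$.

\emph{The weight of the paths that hit a set.} Define
\[
 U_S=\int_0^{T/2}e^{-rH_S}1\,dr,\qquad Z=\Big(\int_0^{T/2}\big(1+(e^{-rH}1)^2\big)\,dr\Big)^{1/2}.
\]
Then $1+U_S\lesssim Z$ and $\|Z\|^2\lesssim1+M$. When $d\le5$, the norm $\|Z\|_{L^4}$ is tight.

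Let $\chi$ and $\eta$ be Lipschitz with values in $[0,1]$, with $\chi=1$ near $S$ and $\eta=1$ on the support of $\chi$. The difference $F-F_S$ increases if $f$ is replaced by $1$. Apply Lemma \ref{lem:comp} with $f=g=1$. In the second term, $\rho\lesssim Z$ and $|\int\nabla\chi\cdot\bj|\le\|\rho\nabla\chi\|\,\|\eta\bj/\rho\|$. Lemma \ref{lem:phase} and Jensen's inequality in $r$ and $r'$ then give
\begin{equation}\label{eq:hit}
 0\le F-F_S\lesssim\int\chi Z+\|Z\nabla\chi\|\Big(\|U_S\nabla\eta\|^2+\int\eta^2U_SZ\Big)^{1/2}.
\end{equation}
For a closed ball $S$ of center $x$ and radius $r\le1$, the right side is $O(r^{-2}\int_{B(x,4r)}Z^2)$ for the natural cutoffs.

Let $\Gamma_r$ be the closed $r$-neighborhood of the range of $\gamma$. The path hits the above ball exactly when $x\in\Gamma_r$. Integrating in $x$, we obtain
\begin{equation}\label{eq:sausage}
 \int|\Gamma_r|\,w\,d\mW\lesssim r^{d-2}\|Z\|^2,\qquad\int\Big(\int_{\Gamma_r}Z^2\Big)w\,d\mW\lesssim r^{d-2}\|Z\|_{L^4}^4 .
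\end{equation}

\emph{Decoupling.} Fix $L>0$ and define the measure
\[
 \Q(d\omega,d\gamma)=\min(1,L/F)\,w(\gamma)\,\mW(d\gamma)\,\P(d\omega).
\]
Its marginal in $\omega$ is $(F\wedge L)\,\P$, which is at most $L\,\P$. From now on, $S=\Gamma_{2\eps}$.

Let $G(\gamma,q)\ge0$ be bounded, continuous and nondecreasing in $q$, and suppose that it depends on $q$ only outside $S$. Let $\bar G(\gamma)=\E G(\gamma,q)$, the expectation being taken at fixed $\gamma$. Then
\begin{equation}\label{eq:dec}
 \int G\,d\Q\le\int\bar G\,d\Q .
\end{equation}
Indeed, fix $\gamma$ and condition on the $\omega_j$ with $j\in\Gamma_\eps$. By locality, $w(\gamma)$ is then fixed, and $G$ is independent of the conditioning. The factor $\min(1,L/F)$ is nonincreasing in $q$. Thus \eqref{eq:assoc} gives \eqref{eq:dec}.

Let $A$ be the event $\{M\le K\}$, intersected with $\{\|Z\|_{L^4}\le K\}$ when $d\le5$. It is invariant under translations, and $\limsup_\eps\P(A^c)\to0$ as $K\to\infty$. By stationarity, $\E\{1_A\int Z^2\}\le C_Kh^d$ when the integral is taken over one cell of the grid. Hence, for fixed $\gamma$ and $r\ge\eps$,
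\[
 \E\Big\{1_A\int_{\Gamma_r}U_S^2\Big\}\le C_K|\Gamma_{cr}|,\qquad c=1+\sqrt d .
\]
Consider a finite sum $G_0=\sum_rc_r\int_{\Gamma_r}U_S^2$, with deterministic $c_r\ge0$ and radii $r\in[\eps,4\sqrt\eps]$. For $G=\min(1,G_0)$, we have
\[
 \bar G\le\P(A^c)+\min\Big(1,\ C_K\sum_rc_r|\Gamma_{cr}|\Big).
\]
Therefore \eqref{eq:dec} and \eqref{eq:sausage} yield $\int G\,d\Q\le2L\,\P(A^c)+C_K\sum_rc_rr^{d-2}$. Letting $\eps\to0$ and then $K\to\infty$, we conclude that
\begin{equation}\label{eq:crit}
 \sum_rc_rr^{d-2}\to0\quad\Longrightarrow\quad\sum_rc_r\int_{\Gamma_r}U_S^2\to0\ \text{ in $\Q$-measure.}
\end{equation}
Moreover, $\|Z\|$ is tight under $\Q$, and $|\Gamma_{2\sqrt\eps}|\to0$ in $\Q$-measure by \eqref{eq:sausage}.

\emph{Two paths do not meet.} We now show that
\begin{equation}\label{eq:nomeet}
 F-F_S\to0\quad\text{in $\Q$-measure.}
\end{equation}
Let $\mR$ be the set of dyadic numbers in $[8\eps,\sqrt\eps]$, and let $N\to\infty$ be its cardinality. Let $\chi_r$ be equal to $1$ on $\Gamma_r$ and to $0$ outside $\Gamma_{2r}$, and affine in the distance to the path in between. For all the cutoffs used below, the first term in \eqref{eq:hit} is at most $\|Z\|\,|\Gamma_{2\sqrt\eps}|^{1/2}$, which tends to zero.

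Suppose first that $d\ge6$. For $r\in\mR$, take $\chi=\chi_r$ and $\eta=\chi_{2r}$. Since $\int\eta^2U_SZ\le r^{-2}\int_{\Gamma_{4r}}U_S^2+r^2\|Z\|^2$, the second term in \eqref{eq:hit} is $O(a_rb_r)$, where
\[
 a_r^2=\int_{\Gamma_{2r}\setminus\Gamma_r}Z^2,\qquad b_r^2=\|Z\|^2+r^{-4}\int_{\Gamma_{4r}}U_S^2 .
\]
The shells $\Gamma_{2r}\setminus\Gamma_r$ are disjoint. Averaging over $r$ therefore gives
\[
 \frac1N\sum_{r\in\mR}a_rb_r\le\|Z\|\Big(\frac{\|Z\|^2}N+\frac1{N^2}\sum_{r\in\mR}r^{-4}\int_{\Gamma_{4r}}U_S^2\Big)^{1/2}.
\]
This tends to zero by \eqref{eq:crit}, because $N^{-2}\sum_{r\in\mR}r^{d-6}\le1/N$.

Suppose next that $d=4$ or $d=5$. Take $\chi=\chi_{4\eps}$ and $\eta=N^{-1}\sum_{r\in\mR}\chi_r$. By \eqref{eq:sausage}, $\int_A\|Z\nabla\chi\|^2\,d\Q\le C_K\eps^{d-4}$, so that $\|Z\nabla\chi\|$ is tight under $\Q$. Furthermore,
\[
 \|U_S\nabla\eta\|^2\le\frac1{N^2}\sum_{r\in\mR}r^{-2}\int_{\Gamma_{2r}}U_S^2,\qquad\int\eta^2U_SZ\le\|Z\|\Big(\int_{\Gamma_{2\sqrt\eps}}U_S^2\Big)^{1/2}.
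\]
Both quantities tend to zero by \eqref{eq:crit}, because $N^{-2}\sum_{r\in\mR}r^{d-4}\le1/N$. This proves \eqref{eq:nomeet}.

\emph{Conclusion.} Apply \eqref{eq:dec} to $G=F_S\wedge L$, for which $\bar G\le\E\{F\wedge L\}$. The total mass of $\Q$ is $\E\{F\wedge L\}$. With \eqref{eq:nomeet}, we find
\[
 \E\{(F\wedge L)^2\}=\int(F\wedge L)\,d\Q=\int(F_S\wedge L)\,d\Q+o(1)\le\big(\E\{F\wedge L\}\big)^2+o(1).
\]
The variance of $F\wedge L$ thus tends to zero for every $L$. Every limit in distribution of $F$ is therefore a constant.
\end{proof}

\paragraph{An association lemma.}
It remains to check that the usual models satisfy the structural assumptions of Theorem \ref{thm:det}.

\begin{lemma}\label{lem:assoc}
The following potentials are local, stationary and associated, for $h\le\eps/(2\sqrt d)$.
\begin{itemize}
\item[(i)] $q_\eps=\omega_j$ on the cell $j+[0,h)^d$, where the $\omega_j$ are real and i.i.d., with any law depending on $\eps$.
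\item[(ii)] $q_\eps=\Psi_\eps(\rho_\eps*\dot W)$, where $\dot W$ is a Gaussian white noise or a Poisson point measure of constant intensity. Here $\rho_\eps\ge0$ is smooth and supported in the ball of radius $\eps/2$, and $\Psi_\eps$ is any continuous monotone function.
\end{itemize}
\end{lemma}
\begin{proof}
In (ii), let $\omega_j$ be the restriction of $\dot W$ to the cell $j+[0,h)^d$. Locality and stationarity are then clear in both cases. Harris' inequality \cite{Ha} states that two bounded nondecreasing functions of independent real random variables have nonnegative covariance. Applied to the $\omega_j$ with $j\notin I$, it gives \eqref{eq:assoc} in case (i).

In case (ii), subdivide the cells with index outside $I$ into small cubes $Q_n$ with centers $y_n$. Replace their contribution to $\rho_\eps*\dot W$ by $\sum_n\rho_\eps(x-y_n)\dot W(Q_n)$. The resulting potential is monotone in the independent variables $\dot W(Q_n)$, in the same direction for all of them. It therefore satisfies \eqref{eq:assoc}. As the subdivision is refined, it converges uniformly to $q_\eps$ in probability, because $\rho_\eps$ is smooth. The inequality passes to the limit by the continuity of $\Phi$ and $\Psi$.
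\end{proof}

\end{document}
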